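\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\n}{\mathbf n}
\newcommand{\m}{\mathbf m}
\newcommand{\D}{\mathbf D}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}

\begin{document}

\title[Compressible flow of small mass outside an obstacle]{Global existence and blow-up for three-dimensional isentropic compressible Navier--Stokes flows of small mass outside a rotating obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study isentropic compressible viscous flow outside a rotating obstacle, with vacuum at infinity. Under the Navier-slip condition, small initial mass gives a unique global strong solution, which is classical for regular data. The obstacle and the friction coefficient are arbitrary, and the angular velocity need not be small, decay in time, or keep its direction. Under the no-slip condition the same statement is false, already for an obstacle at rest. For every obstacle and every adiabatic exponent $\gamma>1$ there are arbitrarily small data, with density in $W^{1,q}$ for some $q>3$, whose density blows up in finite time.
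\end{abstract}
\keywords{compressible Navier--Stokes equations, rotating obstacle, vacuum, global solution, no-slip condition, blow-up}
\subjclass[2020]{35Q30, 76N10, 76U05, 35B44}
\maketitle

\section{Introduction}

In coordinates attached to a rigid body that turns with angular velocity $\omega(t)\in\R^3$, the surrounding viscous gas obeys
\begin{equation}\label{eq}
\begin{cases}
\rho_t+(U-\omega\times x)\cdot\nabla\rho+\rho\dv U=0,\\
\rho A-LU+\nabla P(\rho)=0,\qquad A=U_t+(U-\omega\times x)\cdot\nabla U+\omega\times U,
\end{cases}
\end{equation}
for $x\in\Omega$ and $t>0$. The unknowns are the density $\rho\ge0$ and the velocity $U$. The pressure is $P=a\rho^\gamma$ with $a>0$, $\gamma>1$, and
\[
LU=2\mu\dv\D(U)+\lambda\nabla\dv U,\qquad \D(U)=\tfrac12(\nabla U+\nabla U^T),
\]
where $\mu>0$ and $2\mu+3\lambda>0$. The obstacle $\mathcal S$ is compact, and $\Omega=\R^3\setminus\mathcal S$ is connected, with smooth boundary and outer normal $\n$. We prescribe $(\rho,U)|_{t=0}=(\rho_0,U_0)$ and require $\rho$ and $U$ to vanish at infinity. On $\partial\Omega$ we impose either the Navier-slip condition
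\begin{equation}\label{slip}
(U-\omega\times x)\cdot\n=0,\qquad\big(\D(U)\n+\alpha(U-\omega\times x)\big)_{\tan}=0,
\end{equation}
with $0\le\alpha\in C^\infty(\partial\Omega)$, or the no-slip condition
\begin{equation}\label{noslip}
U=\omega\times x.
\end{equation}

For incompressible flow around a rotating body we refer to Hishida \cite{Hi}. In the compressible case, weak solutions were constructed by Kra\v cmar, Ne\v casov\'a and Novotn\'y \cite{KNN}, and weak-strong uniqueness was proved in \cite{ENO}. The work closest to ours is that of Chen and Zhang \cite{CZ}. Their theorem gives global classical solutions of \eqref{eq}, \eqref{slip} with small mass. It assumes that the axis is fixed and that $\omega\in W^{4,1}(0,\infty)$, so the body turns through a finite total angle. It also assumes $|x|\rho_0^{1/2}\in L^\infty$, and $\alpha\not\equiv0$ if $\mathcal S$ is axisymmetric.

Without rotation, Huang, Li and Xin \cite{HLX} obtained global classical solutions in $\R^3$ with vacuum and small energy, building on the estimates of Hoff \cite{Ho}. Cai and Li \cite{CL} and Cai, Li and L\"u \cite{CLL} extended this to bounded and exterior domains with slip. Other smallness conditions for slip boundaries at rest appear in \cite{XXZ,XZ1,XZ2}. Less is known for the no-slip condition. Matsumura and Nishida \cite{MN} and Perepelitsa \cite{Pe} treat perturbations of a positive constant density. Fan and Li \cite{FL} allow vacuum away from the wall. Wang and Zhong \cite{WZ1,WZ2} allow vacuum in two dimensions, but work with weak solutions whose density need not be bounded. The singular solutions of Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} are implosions in $\R^3$, driven by inertia and arising from large data.

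Our aim is to decide whether small mass implies global existence when the rotation persists, and when the gas adheres to the wall. We use the following notation.

$\bullet$ $\|\cdot\|_p$ is the norm of $L^p(\Omega)$, $\nu=2\mu+\lambda$, and $m_0=\int\rho_0$. We abbreviate $L^p(0,T;E)$ to $L^pE$.

$\bullet$ $D^1=\{u\in L^6:\nabla u\in L^2\}$, and $D_0^1$ is its subspace with zero trace. For $2\le q\le6$,
\[
\X_q=\{u\in D^1:\nabla^2u\in L^2\cap L^q\},\qquad\Y_q=L^1\cap H^1\cap W^{1,q}.
\]

$\bullet$ Let $3<q\le6$. Data are \emph{admissible} if $0\le\rho_0\in\Y_q$, $U_0\in\X_2$ satisfies the boundary condition, and $-LU_0+\nabla P(\rho_0)=\rho_0^{1/2}g$ for some $g\in L^2$.

$\bullet$ A solution on $[0,T]$ is \emph{strong} if
\begin{gather*}
\rho\in C([0,T];\Y_q),\qquad U\in C([0,T];D^1)\cap L^\infty\X_2\cap L^2\X_q,\\
A\in L^2D^1,\qquad\sqrt\rho A\in L^\infty L^2.
\end{gather*}
For $\omega=0$ this is the usual class of \cite{CCK}.

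Our two main results are the following.

\begin{theorem}\label{main}
Let $\omega\in W^{2,\infty}(0,\infty;\R^3)$, $0\le\alpha\in C^\infty(\partial\Omega)$, and $\bar\rho,M>0$. There is $\varepsilon>0$, depending only on $\mu,\lambda,a,\gamma,\Omega,\alpha,\|\omega\|_{W^{2,\infty}},\bar\rho$ and $M$, with the following property. For all admissible data with
\[
\rho_0\le\bar\rho,\qquad\|\nabla U_0\|_2\le M,\qquad m_0\le\varepsilon,
\]
problem \eqref{eq}, \eqref{slip} has a unique global strong solution, and
\begin{equation}\label{bound}
\rho\le2\hat\rho,\qquad\hat\rho=\max\{\bar\rho,\ C_*\|\omega\|_{L^\infty}^{1/\gamma}\},
\end{equation}
where $C_*=C_*(\mu,\lambda,a,\gamma,\Omega,\alpha)$. If $\rho_0$ has compact support, the radius of $\supp\rho(t)$ grows at most linearly.

If moreover $q<6$, $\rho_0,P(\rho_0)\in H^2\cap W^{2,q}$ and $\omega\in W^{3,\infty}_{\rm loc}[0,\infty)$, then the solution is classical for $t>0$, with
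\[
\rho,P\in C([0,\infty);H^2\cap W^{2,q}),\qquad\nabla U\in L^\infty_{\rm loc}(0,\infty;H^2\cap W^{2,q}).
\]
\end{theorem}

\begin{theorem}\label{blow}
Consider \eqref{eq}, \eqref{noslip} with $\omega=0$ and arbitrary $\Omega,\mu,\lambda,a,\gamma$ as above. There are $q\in(3,4)$ and $C>0$ such that for every $\varepsilon>0$ the following holds.

{\rm(1)} There are admissible data, with $g=0$ and $\rho_0$ compactly supported, such that
\begin{equation}\label{small}
\|\rho_0\|_{\Y_q}+\|U_0\|_{\X_q}<\varepsilon
\end{equation}
and the unique strong solution has a finite lifespan $T^*$, with
\[
C^{-1}(T^*-t)^{-1/\gamma}\le\|\rho(t)\|_\infty\le C(T^*-t)^{-1/\gamma},\qquad0\le t<T^*.
\]

{\rm(2)} For every $\Lambda>0$ there are admissible data satisfying \eqref{small}, with $g=0$ and $\rho_0,P(\rho_0)\in C_c^\infty(\overline\Omega)$, for which no strong solution on $[0,T^*]$ satisfies $\rho\le\Lambda$.
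\end{theorem}

Theorem \ref{main} covers steady and periodic rotation at any speed. It removes all the restrictions of \cite{CZ} listed above, and $\varepsilon$ no longer depends on $\|\nabla^2U_0\|_2$. We do not claim the endpoint $W^{2,6}$ regularity stated there. The bound $\rho\le2\bar\rho$ stated in \cite{CZ} must be corrected for fast rotation: Remark \ref{sharp} shows this, and shows that the power $1/\gamma$ in \eqref{bound} is optimal.

Theorem \ref{blow} shows that slip cannot be dispensed with. To our knowledge it is the first blow-up result from small data in this class of solutions. Our singular densities are only in $W^{1,q}$ with $q$ close to $3$. For smooth data, part (2) rules out any density bound, but we do not know whether smooth small data can blow up in finite time.

We now describe the ideas. A body that keeps rotating supplies energy forever, so the dissipation is neither small nor integrable in time. We therefore compare $U$ with the Lam\'e flow driven by the wall, and do not use the basic energy inequality. Small mass enters through $\int\rho|z|^2\le C\|\rho\|_{3/2}\|\nabla z\|_2^2$, which turns the dissipation in Hoff's estimate for the acceleration into strong damping. With slip, the velocity generated by the pressure has divergence $P/\nu$ up to lower-order terms, and this caps the density. Without slip, a thin layer of gas parallel to the wall compresses the gas beneath it. We stack such layers at geometrically decreasing heights, so that their effects add up. Approximating the velocity by a linear field created by larger scales is an idea we take from Elgindi \cite{El}. Building a singularity from infinitely many separated pieces follows C\'ordoba, Mart\'inez-Zoroa and Zheng \cite{CMZ}. Both papers concern the incompressible Euler equations.

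Section 2 collects the linear estimates and the local theory. Theorem \ref{main} is proved in Section 3 and Theorem \ref{blow} in Section 4.

\section{Preliminaries}

Unless stated otherwise we work in the inertial frame and keep the symbols $\rho,U,A,\omega$. The domain $\Omega(t)$, with boundary $\Gamma$, then moves rigidly with velocity $V=\omega\times x$. Writing $\dot\phi=\phi_t+U\cdot\nabla\phi$, we have
\[
\dot\rho+\rho\dv U=0,\qquad\rho A=\dv\bT,\qquad A=\dot U,\qquad\bT=\bS(\nabla U)-PI,
\]
where $\bS(G)=\mu(G+G^T)+\lambda(\operatorname{tr}G)I$. This change of frame preserves $|\omega|$ and the classes $W^{j,\infty}$ for $\omega$. The constants in spatial estimates on $\Omega(t)$ do not depend on $t$.

Fix a large ball $B$ centred at the origin and containing $\mathcal S$. Extend $\n$ and $\alpha$ to smooth functions that are supported in $B$ and rotate with the body. In the slip case let $\V=\{\phi\in D^1:\phi\cdot\n=0\text{ on }\Gamma\}$, and in the no-slip case let $\V=D_0^1$. \emph{Test fields} are smooth, have bounded support, and take values in $\V$. Put
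\[
\mathfrak a(u,\phi)=\int\bS(\nabla u):\nabla\phi+2\mu\int_\Gamma\alpha\,u\cdot\phi.
\]
As observed in \cite{CLL}, Korn's inequality in an exterior domain needs no assumption on the symmetry of $\mathcal S$.

\begin{lemma}\label{korn}
For $u\in D^1$ we have $\|u\|_6^2+\|\nabla u\|_2^2\le C\|\D(u)\|_2^2\le C\mathfrak a(u,u)$.
\end{lemma}
\begin{proof}
A cutoff and the Korn and Sobolev inequalities in $\R^3$ and in $\Omega\cap B$ give the first bound with $C\|u\|_{L^2(\Omega\cap B)}^2$ added on the right. Compactness removes this term, because a rigid motion in $L^6(\Omega)$ is zero. The second bound follows from $\mu>0$ and $2\mu+3\lambda>0$.
\end{proof}

\begin{lemma}\label{ell}
Let $2\le p\le6$ and $j\in\{0,1\}$.

{\rm(1)} Let $w\in\V$ solve $Lw=F$, with $(\D(w)\n+\alpha w)_{\tan}=\zeta_{\tan}$ in the slip case and $\zeta=0$ in the no-slip case. Then
\begin{align*}
\|\nabla w\|_2&\le C(\|F\|_{6/5}+\|\zeta\|_{H^1(\Omega\cap B)}),\\
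\|\nabla w\|_{W^{j+1,p}}&\le C(\|F\|_{L^2\cap W^{j,p}}+\|\zeta\|_{W^{j+1,p}(\Omega\cap B)}+\|\nabla w\|_2).
\end{align*}

{\rm(2)} The solution $v=\mathcal TP\in D_0^1$ of $Lv=\nabla P$ satisfies $\|\nabla v\|_{W^{j,p}}\le C\|P\|_{H^j\cap W^{j,p}}$.

{\rm(3)} Let $\psi\in D^1$ solve $\nu\Delta\psi=P$, $\partial_\n\psi=0$, and let $v=\nabla\psi$. Then $\|v\|_{W^{j+1,p}}\le C\|P\|_{L^1\cap W^{j,p}}$, and for $q>3$,
\begin{equation}\label{log}
\|\nabla v\|_\infty\le C\|P\|_\infty\log(e+\|\nabla^2v\|_q)+C\|\nabla v\|_2+C.
\end{equation}
\end{lemma}
\begin{proof}
Existence and the energy bounds follow from the Lax--Milgram theorem. The $L^p$ bounds are the standard local elliptic estimates \cite{ADN}, combined through a cutoff with those in $\R^3$. Inequality \eqref{log} is the Beale--Kato--Majda estimate of \cite[Section 2.1]{CLL} (see also \cite{CL}) for a tangential field with zero curl.
\end{proof}

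For questions that are local in time we fix the domain by the device of Inoue and Wakimoto \cite{IW}. Let $\chi(|x|)$ be a cutoff supported in $B$ and equal to $1$ on a ball containing a neighbourhood of $\mathcal S$. Put $b=\chi V$. The flow of $b$ is the volume preserving map $\Phi_t(y)=R(|y|,t)y$, where $R\in SO(3)$, $R_t=\chi\,\omega\times R$ and $R|_{t=0}=I$. Set
\[
u=R^T(U-b)\circ\Phi_t,\qquad E=(\nabla\Phi_t)^{-1}R.
\]
Then $u(t)$ lies in the fixed space $\V$, and the system becomes
\begin{equation}\label{fixed}
\rho_t+\dv(\rho Eu)=0,\qquad\rho u_t+\mathcal A(t)u=\mathcal G-E^T\nabla P-\rho\,\mathcal N(u).
\end{equation}
Here $\mathcal A(t):\V\to\V'$ is the transform of the coercive form $\mathfrak a$, and it equals $-L$ near $\partial\Omega$. Further, $\mathcal G=R^T(Lb)\circ\Phi_t$, and $\mathcal N(u)-Eu\cdot\nabla u$ is a polynomial of degree two in $u$. The coefficients of this polynomial, those of $\mathcal A+L$, and the fields $E-I$ and $\mathcal G$ are smooth in $y$ and supported in $B$. They are $W^{j-1,\infty}$ in $t$ when $\omega\in W^{j,\infty}$. No coefficient grows at infinity, so no weight on $\rho_0$ will be needed.

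\begin{lemma}\label{time}
Let $\rho\in L^\infty\Y_q$ solve the continuity equation with velocity $U$, where $U\in L^2\X_q$, $U_t\in L^2D^1$ and $U-b\in\V$.

{\rm(1)} For every test field $\phi$,
\begin{equation}\label{stress}
\frac d{dt}\int\bT:\nabla\phi=\int\bT:\nabla\dot\phi+\int(\bS(\nabla\dot U)+Q):\nabla\phi,
\end{equation}
where $Q=-\bS((\nabla U)^2)+(\bT+\gamma PI)\dv U-\bT\nabla U^T$. In particular $|Q|\le C(|\nabla U|^2+P^2)$.

{\rm(2)} Suppose $z\in L^2\V$, $\mathcal F\in L^2\V'$, and $\frac d{dt}\int\rho z\cdot\phi-\int\rho z\cdot\dot\phi=\langle\mathcal F,\phi\rangle$ for all test fields. Then $\int\rho|z|^2$ is absolutely continuous, with derivative $2\langle\mathcal F,z\rangle$.
\end{lemma}
\begin{proof}
Part (1) follows from the transport theorem and the identities $(\nabla\phi)^{\textstyle\cdot}=\nabla\dot\phi-\nabla\phi\nabla U$ and $\dot P=-\gamma P\dv U$. For (2), pass to the coordinates of \eqref{fixed}. There $(\rho z)_t\in L^2\V'$ and $\rho_t\in L^\infty L^{3/2}$, so multiplication by $\rho$ is a Lipschitz family of symmetric operators $\V\to\V'$. Mollification in time and Friedrichs' lemma give
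\[
\frac d{dt}\int\rho|z|^2=2\langle(\rho z)_t,z\rangle-\int\rho_t|z|^2.
\]
The transport terms cancel by the continuity equation. The terms containing derivatives of $R$ are skew and drop out.
\end{proof}

The local existence proof follows the scheme of \cite{CCK,CK}.

\begin{proposition}\label{local}
For admissible data, \eqref{eq}, \eqref{slip} has a strong solution on $[0,T]$. The time $T>0$ depends on the data only through upper bounds for $\|\rho_0\|_{\Y_q}$, $\|U_0\|_{\X_2}$ and $\|g\|_2$.
\end{proposition}
\begin{proof}
Let $\mathcal K$ consist of all $\bar u\in H^1(0,T;\V)$ with
\[
\bar u(0)=u_0,\qquad\|\nabla\bar u_t\|_{L^2L^2}\le K_1,\qquad\|\bar u\|_{L^\infty\X_2}+\|\bar u\|_{L^2\X_q}\le K_2.
\]
For large $K_1,K_2$ it contains the solution of $\bar u_t+\mathcal A(0)\bar u=0$. Below, $C_0$ depends only on the data, and $C_K$ also on $K_1,K_2$. Given $\bar u\in\mathcal K$, solve $\rho_t+\dv(\rho E\bar u)=0$. If $T$ is small in terms of $K_1,K_2$, then
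\begin{gather*}
\|\rho\|_{\Y_q}+\|\nabla\bar u\|_2\le C_0,\qquad\|\rho_t\|_{3/2}+\|P_t\|_2+\|\mathcal N(\bar u)\|_6\le C_K,\\
\|\mathcal N(\bar u)\|_2\le C_0(1+K_2^{1/2}),\qquad\|\partial_t[\mathcal N(\bar u)]\|_2\le C_K(1+\|\nabla\bar u_t\|_2).
\end{gather*}
Solve the second equation of \eqref{fixed}, with $\mathcal N(\bar u)$ on the right, by Galerkin's method. In the term $\rho u_t$ replace $\rho$ temporarily by $\rho+\epsilon e^{-|y|^2}$, and start from the $\mathcal A(0)$-orthogonal projection of $u_0$. Admissibility then gives $\|\sqrt\rho u_t(0)\|_2\le C_0$.

Differentiate in time and test with $u_t$. Since $|\int\rho_t|u_t|^2|\le C_K\|\sqrt\rho u_t\|_2\|\nabla u_t\|_2$, we obtain
\[
\frac d{dt}\|\sqrt\rho u_t\|_2^2+c\|\nabla u_t\|_2^2\le C_K(1+\|\sqrt\rho u_t\|_2^2+\|\nabla u\|_2^2)+K_1^{-2}\|\nabla\bar u_t\|_2^2.
\]
For small $T$ the limit therefore satisfies $\|\sqrt\rho u_t\|_{L^\infty L^2}+\|\nabla u_t\|_{L^2L^2}\le C_0$. It is unique by the basic energy estimate. Lemma \ref{ell} gives
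\[
\|u\|_{L^\infty\X_2}+\|u\|_{L^2\X_q}\le C_0(1+K_2^{1/2})+C_KT^{1/2}.
\]
Choosing $K_1,K_2$ large and then $T$ small, we get $u\in\mathcal K$. The set $\mathcal K$ is convex and weakly compact in $H^1(0,T;\V)$. The map $\bar u\mapsto u$ is weakly continuous, by local compactness and uniqueness for the two linear problems. The Schauder--Tychonoff theorem gives a fixed point.
\end{proof}

The next estimate, in the spirit of \cite{Ge}, implies uniqueness for both boundary conditions.

\begin{lemma}\label{stab}
Let $(\rho,U)$ and $(\tilde\rho,\tilde U)$ be strong solutions on $[0,T]$. Put $r=\tilde\rho-\rho$, $d=\tilde U-U$ and
\[
\mathcal D=\|\sqrt{\tilde\rho}\,d\|_2^2+\|r\|_{3/2}^2+\|r\|_2^2.
\]
Then $\mathcal D(t)\le C\mathcal D(0)$, where $C$ depends on $(\tilde\rho,\tilde U)$ only through $\sup_t\|\tilde\rho\|_{L^1\cap L^\infty}$.
\end{lemma}
\begin{proof}
We have $r_t+\dv(r\tilde U)+\dv(\rho d)=0$ and $\dv\tilde U=\dv U+\dv d$. Hence, for $p=3/2$ and $p=2$,
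\begin{equation}\label{diff}
\begin{split}
\frac d{dt}\|r\|_p&\le\|\dv U\|_\infty\|r\|_p+\|r\dv d\|_p+\|\dv(\rho d)\|_p\\
&\le\|\dv U\|_\infty\|r\|_p+C\|\nabla d\|_2.
\end{split}
\end{equation}
Test $\tilde\rho(d_t+\tilde U\cdot\nabla d)-Ld+\nabla(\tilde P-P)=-rA-\tilde\rho\,d\cdot\nabla U$ with $d$ and add the result to \eqref{diff} multiplied by $\|r\|_p$. This gives $\mathcal D'\le C(1+\|\nabla U\|_\infty+\|A\|_6^2)\mathcal D$, and Gronwall's inequality applies.
\end{proof}

\section{The case with Navier slip}

\subsection{Reduction of the problem}
Let $(\rho,U)$ be a strong solution on $[0,T]$. We split the velocity in the manner of \cite{SWZ}:
\[
U=W+v+w.
\]
Here $W\in D^1$ solves $LW=0$ with the boundary condition \eqref{slip}. Lemma \ref{ell}, applied to $W-b$, gives $\|W\|_{\X_6}\le C|\omega|$. In particular $\|\dv W\|_\infty\le C_1|\omega|$, and we define $C_*=(\nu C_1/a)^{1/\gamma}$.

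The field $v=\nabla\psi$ is that of Lemma \ref{ell}(3), so $Lv=\nabla P$ and $\nu\dv v=P$. Differentiating $v\cdot\n=0$ along $\Gamma$ gives $(\D(v)\n)_{\tan}=-(\nabla\n^Tv)_{\tan}$. Hence $w\in\V$ solves
\begin{equation}\label{w}
Lw=\rho A,\qquad(\D(w)\n+\alpha w)_{\tan}=(\nabla\n^Tv-\alpha v)_{\tan}.
\end{equation}
The boundary datum contains no derivative of $v$. This is where slip is essential.

\subsection{A priori estimates}

\begin{proposition}\label{apriori}
There is $\varepsilon$ as in Theorem \ref{main} such that, if $m_0\le\varepsilon$ and $\rho\le2\hat\rho$ on $[0,T]$, then $\rho\le\frac32\hat\rho$ on $[0,T]$.
\end{proposition}

In this subsection we assume $\rho\le2\hat\rho$ and $m_0\le1$. Constants depend only on the quantities listed in Theorem \ref{main}. We write $o(1)$ for such a constant times a positive power of $m_0$. Mass is conserved, so $\|\rho\|_p+\|P\|_p\le o(1)$ for each $1\le p<\infty$.

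As in \cite{CZ}, we correct the acceleration to make it tangential. Put $f=U-V$. Then $\dot\n=\omega\times\n+f\cdot\nabla\n$ and $\dot V=\omega'\times x+\omega\times U$. The material derivative of $f\cdot\n$ vanishes on $\Gamma$, so
\[
z=A-h\in\V,\qquad\text{where }h=(\dot V\cdot\n-f\cdot\dot\n)\n.
\]
Define
\[
X=1+\|\nabla U\|_2^2,\quad Y=\|\sqrt\rho z\|_2^2,\quad Z=\|\nabla z\|_2^2,\quad\Theta=X+\|\nabla U\|_4^2.
\]
The field $h$ is a polynomial of degree two in $U$, with uniformly Lipschitz coefficients supported in $B$. Thus
\begin{equation}\label{h}
\|h\|_2\le CX,\quad\|h\|_{H^1}\le C\Theta,\quad|\dot h|\le C(1+|U|)(|z|+1+|U|^2)1_B.
\end{equation}
By H\"older's inequality, $Y\le\|\rho\|_{3/2}\|z\|_6^2$ and $\|\rho A\|_{6/5}\le o(1)\|\sqrt\rho A\|_2$. Lemma \ref{ell} and \eqref{w} then give $\|\nabla U\|_6\le C(X+Y^{1/2})$ and
\begin{equation}\label{XYZ}
Y\le o(1)Z,\qquad X\le C_2+o(1)(Y+X^2),\qquad\Theta\le CX^2(1+Y)^{3/4}.
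\end{equation}

\begin{lemma}\label{hoff}
Let $\mathcal E=\int\big(\frac12\bS(\nabla U):\nabla U-P\dv U\big)+\mu\int_\Gamma\alpha|f|^2$. Then $cX-C\le\mathcal E\le CX$, and
\begin{align}
\mathcal E'+\tfrac12Y&\le CX^{10},\label{first}\\
Y'+cZ&\le CX^4(1+Y)^{3/2}.\label{second}
\end{align}
\end{lemma}
\begin{proof}
The bounds on $\mathcal E$ follow from Lemma \ref{korn}. For boundary terms we use an identity of \cite{CL}: for a scalar $\eta$ we have $f\cdot\nabla\eta=\n\cdot(\nabla\eta\times(\n\times f))$ on $\Gamma$. The divergence theorem gives
\begin{equation}\label{bdry}
\Big|\int_\Gamma\alpha f\cdot\nabla\eta\Big|=\Big|\int\nabla\eta\cdot\operatorname{curl}(\alpha\n\times f)\Big|\le C\int_{\Omega\cap B}|\nabla\eta|(|f|+|\nabla f|).
\end{equation}
The momentum equation and \eqref{slip} say that
\begin{equation}\label{weak}
\int\rho A\cdot\phi+\int\bT:\nabla\phi+2\mu\int_\Gamma\alpha f\cdot\phi=0\qquad(\phi\in\V).
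\end{equation}
The transport theorem yields
\[
\mathcal E'=\int\bT:\nabla A+\mu\int_\Gamma\alpha\big(2f\cdot(A-\dot V)-f\cdot\nabla|f|^2\big)+O\Big(\int|\nabla U|^3+P|\nabla U|^2\Big).
\]
Use \eqref{weak} with $\phi=z$, noting that $f\cdot h=0$ on $\Gamma$. With \eqref{h} and \eqref{bdry} we obtain
\[
\mathcal E'+Y\le-\int\rho h\cdot z+\int\bT:\nabla h+CX^{1/2}\Theta\le CXY^{1/2}+CX^{1/2}\Theta.
\]
Now \eqref{XYZ} and Young's inequality give \eqref{first}.

Next differentiate \eqref{weak} in time for a test field $\phi$. We use \eqref{stress} and
\[
\frac d{dt}\int_\Gamma\alpha f\cdot\phi=\int_\Gamma\alpha\big((A-\dot V)\cdot\phi+f\cdot\dot\phi-f\cdot\nabla(f\cdot\phi)\big).
\]
The field $\dot\phi+(\phi\cdot\dot\n)\n$ belongs to $\V$. Subtracting \eqref{weak} for this field, we get
\begin{align*}
\frac d{dt}\int\rho A\cdot\phi&-\int\rho A\cdot\dot\phi+\mathfrak a(A,\phi)\\
={}&\int\rho(A\cdot\n)(\phi\cdot\dot\n)+\int\bT:\nabla\big((\phi\cdot\dot\n)\n\big)-\int Q:\nabla\phi\\
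&+2\mu\int_\Gamma\alpha\big(\dot V\cdot\phi+f\cdot\nabla(f\cdot\phi)\big).
\end{align*}
By H\"older's inequality and \eqref{bdry}, the last three integrals are at most $C\Theta\|\nabla\phi\|_2$ in absolute value. Substitute $A=z+h$. The contribution of $h$ to the left side is $\int\rho\dot h\cdot\phi+\mathfrak a(h,\phi)$. Lemma \ref{time}(2) and \eqref{h} now give
\begin{align*}
\tfrac12Y'+\mathfrak a(z,z)&\le C\Theta Z^{1/2}+C\int_{\Omega\cap B}\rho(1+|U|)(|z|+1+|U|^2)|z|\\
&\le C(\Theta+X^{1/2}Y^{1/2}+X^{3/2})Z^{1/2}.
\end{align*}
Lemma \ref{korn} and \eqref{XYZ} yield \eqref{second}.
\end{proof}

\begin{lemma}\label{uniform}
If $m_0$ is small, then $X+\min\{1,t\}Y\le C$ on $[0,T]$. Moreover, for $0\le t_1\le t_2\le T$,
\begin{align}
\int_{t_1}^{t_2}(Y+\min\{1,t\}Z)\,dt&\le C(1+t_2-t_1),\label{intZ}\\
\int_{t_1}^{t_2}\|w\|_{W^{1,\infty}}\,dt&\le o(1)(1+t_2-t_1).\label{intw}
\end{align}
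\end{lemma}
\begin{proof}
By \eqref{first} and $X(0)\le1+M^2$, there is $t_0\in(0,1]$, independent of $m_0$, such that $X+\int_0^tY\le C$ for $t\le t_0$. On this interval \eqref{second} gives
\[
(tY)'+ctZ\le Y+C(1+Y)^{1/2}(1+tY).
\]
Hence $tY+\int_0^tsZ\,ds\le C$ there.

Suppose $T>t_0$, and fix a constant $K\ge X(t_0)+Y(t_0)+C_2+2$. As long as $X+Y\le2K$, inequalities \eqref{XYZ} and \eqref{second} give
\[
X\le C_2+o(1),\qquad Y'+\frac{cY}{o(1)}\le C.
\]
For small $m_0$ it follows that $X\le C_2+1$ and $Y\le\max\{Y(t_0),1\}$. By continuity, $X+Y\le K$ on $[t_0,T]$. Integrating \eqref{second} gives \eqref{intZ}.

For $6/5\le p\le4$, H\"older's inequality gives $\|\rho z\|_p\le o(1)\|\sqrt\rho z\|_2^{1/8}\|z\|_6^{7/8}$ and $\|\rho h\|_p\le o(1)\Theta$. By Lemma \ref{ell},
\[
\|w\|_{W^{1,\infty}}\le C\|w\|_{\X_4}\le o(1)(Y^{1/16}Z^{7/16}+\Theta).
\]
For $t\le1$ we have $Y^{1/16}Z^{7/16}\le Ct^{-1/2}(tZ)^{7/16}\le C(t^{-8/9}+tZ)$. Thus \eqref{intw} follows from \eqref{intZ}.
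\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
We argue as in Zlotnik's lemma \cite{Zl}. Along a particle path on which $\rho>0$, the choice of $C_*$ gives
\begin{equation}\label{path}
\frac d{dt}\log\rho=-\frac P\nu-\dv W-\dv w\le-\frac a\nu(\rho^\gamma-\hat\rho^\gamma)+\|\dv w\|_\infty.
\end{equation}
Consider an interval $[t_1,t_2]$ on which $\rho\ge\frac54\hat\rho$. By \eqref{intw}, $\log\rho$ increases over it by at most $o(1)+(o(1)-c)(t_2-t_1)$. For small $m_0$ this is less than $\log\frac65$. Since $\rho_0\le\hat\rho$, we get $\rho\le\frac32\hat\rho$.
\end{proof}

\subsection{Estimates on the spatial gradient}
Constants may now depend on an upper bound for $T$ and on all norms of the data.

\begin{lemma}\label{grad}
Under the assumptions of Proposition \ref{apriori},
\[
\|\rho\|_{\Y_q}+\|U\|_{\X_2}+\|\sqrt\rho A\|_2\le C\quad\text{a.e. on }[0,T].
\]
\end{lemma}
\begin{proof}
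Proposition \ref{local} and uniqueness give the bound on an initial interval $[0,t_1]$. On $[t_1,T]$, Lemma \ref{uniform} bounds $\|\sqrt\rho A\|_2$. It also bounds $G=1+\|W+w\|_{\X_6}\le C(\Theta+Z^{1/2})$ in $L^2(t_1,T)$. Since $\dv U=P/\nu+\dv(W+w)$, the differentiated continuity equation and \eqref{log} give
\[
\frac d{dt}\|\nabla\rho\|_p\le C\big(G+\log(e+\|\nabla\rho\|_q)\big)(e+\|\nabla\rho\|_p),\qquad p=2,q.
\]
Apply Gronwall's inequality first to $\log(e+\|\nabla\rho\|_q)$ and then to $\|\nabla\rho\|_2$. Lemma \ref{ell} then bounds $\|U\|_{\X_2}$.
\end{proof}

\subsection{Higher-order estimates}

\begin{proposition}\label{higher}
Under the additional assumptions of Theorem \ref{main}, a strong solution on $[0,T]$ has the additional regularity stated there.
\end{proposition}
\begin{proof}
Let $p\in\{2,q\}$ and suppose $\rho A\in L^1(H^1\cap W^{1,p})$. Lemma \ref{ell} and \eqref{w} show that $d=\dv(W+w)\in L^1(H^2\cap W^{2,p})$. Composition with the flow of $U\in L^1\X_q$, or with its inverse, preserves the algebra $H^2\cap W^{2,p}$. Integrating $\dot P=-\gamma P(P/\nu+d)$ and $\dot\rho=-\rho(P/\nu+d)$ explicitly along the flow, we find
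\begin{equation}\label{impl}
\rho A\in L^1(H^1\cap W^{1,p})\ \Longrightarrow\ \rho,P\in C([0,T];H^2\cap W^{2,p}).
\end{equation}
The hypothesis holds for $p=2$. Hence, in the coordinates of \eqref{fixed},
\[
\rho_t,P_t\in L^\infty H^1,\qquad\rho_{tt}\in L^2L^{3/2},\qquad P_{tt}\in L^2L^2.
\]
Therefore $\xi=u_t$ solves the linear equation
\begin{equation}\label{lin}
\rho\xi_t+\mathcal A\xi+\mathcal B\xi=\mathcal F,\qquad\mathcal B=\rho_t+\rho D_u\mathcal N(u),
\end{equation}
where $\mathcal F=\partial_t(\mathcal G-E^T\nabla P)-\mathcal A_tu-\rho_t\mathcal N(u)-\rho\mathcal N_t(u)$. In $\mathcal N_t$ only the coefficients are differentiated. By H\"older's inequality,
\begin{gather*}
\mathcal F\in H^1(0,T;\V')\cap L^\infty L^2,\qquad\mathcal B\in H^1(0,T;\mathcal L(\V,\V')),\\
\|\mathcal B\phi\|_2\le C\|\nabla\phi\|_2,\qquad|\langle\mathcal B\phi,\phi\rangle|+\Big|\int\rho_t|\phi|^2\Big|\le C\|\sqrt\rho\phi\|_2\|\nabla\phi\|_2.
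\end{gather*}
Solutions of \eqref{lin} in $L^2\V$ are determined by the initial value of $\sqrt\rho\xi$. So the following computations may be made on Galerkin approximations, as in Proposition \ref{local}.

Let $\mathcal Z=\int_0^Tt^2\|\nabla\xi_t\|_2^2\,dt$. Test \eqref{lin} with $t\xi_t$, and integrate $(t\|\nabla\xi\|_2^2)'$. Since $\xi$ is bounded in $L^2\V$, we get
\[
\mathcal I:=\int_0^Tt\|\sqrt\rho\xi_t\|_2^2\,dt+\sup_tt\|\nabla\xi\|_2^2\le C+C\mathcal Z^{1/2}.
\]
Differentiating \eqref{lin} and testing with $t^2\xi_t$ gives
\[
\sup_tt^2\|\sqrt\rho\xi_t\|_2^2+\mathcal Z\le C(1+\mathcal I).
\]
Hence all these quantities are bounded. With Lemma \ref{ell} we obtain $\|\nabla\xi\|_2\le Ct^{-1/2}$ and $\|\nabla\xi\|_{H^1}\le Ct^{-1}$.

Because $q<6$, interpolation gives $\nabla\xi\in L^1L^q$. Thus $\rho A\in L^1W^{1,q}$, and \eqref{impl} applies with $p=q$. For $t\ge t_1>0$, Lemma \ref{ell} now bounds $u$ in $\X_q$ and then $\nabla u$ in $H^2\cap W^{2,q}$. We also have $u_t\in L^\infty(t_1,T;\X_2)\cap H^1(t_1,T;D^1)$. Therefore $\nabla\rho$, $\rho_t$, $\nabla^2U$ and $U_t$ are continuous for $t>0$.
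\end{proof}

\subsection{Proof of Theorem \ref{main}}
Proposition \ref{local} and Lemma \ref{stab} give a unique maximal strong solution. By Proposition \ref{apriori} and continuity, $\rho\le\frac32\hat\rho$ throughout its lifespan. Suppose the lifespan is finite. At almost every earlier time the solution provides admissible data with $g=-\sqrt\rho A$, and Lemma \ref{grad} bounds these data uniformly. Proposition \ref{local} then extends the solution, which is a contradiction.

The local theory and Lemma \ref{uniform} bound $\|U\|_\infty\le C(X+Y^{1/2})$ uniformly in time. This gives the statement on the support. Proposition \ref{higher} completes the proof.\qed

\begin{remark}\label{sharp}
The dependence on $\omega$ in \eqref{bound} is necessary. Take $\lambda=\alpha=0$ and $\omega=\omega_0e_3$ with $\omega_0>0$, and let $\mathcal S$ be the unit ball centred at $de_1$. In the body frame, with $y=x-de_1$, one checks that
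\[
W=\frac{\omega_0d}{14}\Big(\frac{9e_2}{|y|}+\frac{3y_2y}{|y|^3}-\frac{e_2}{|y|^3}+\frac{3y_2y}{|y|^5}\Big).
\]
Let $\rho_0$ be a smooth bump of height $\bar\rho$ that shrinks to a point of the equator $y=(\cos\vartheta,\sin\vartheta,0)$. Let $U_0$ solve $LU_0=\nabla P(\rho_0)$ with \eqref{slip}. Then $m_0\to0$, while $\|U_0\|_{\X_2}$ stays bounded. We have $\|v\|_\infty\le o(1)$. By \eqref{intw} and \eqref{path}, the path from that point and its density converge, on bounded time intervals, to a solution of
\[
\vartheta'=-\omega_0\big(1+\tfrac{3d}7\cos\vartheta\big),\qquad(\log\rho)'=\tfrac{3d}7\omega_0\sin\vartheta-\tfrac a\nu\rho^\gamma.
\]
If $d>7/3$, there is a rest point with $\sin\vartheta>0$. There $\rho^\gamma\to c\,\omega_0$ with $c>0$, so the power $1/\gamma$ is optimal.

If $d=1$, the passage from $\vartheta=\pi$ to $\vartheta=0$ takes time $O(1/\omega_0)$. It multiplies $\rho$ by a factor that tends to $(1+\frac37)/(1-\frac37)=\frac52$ as $\omega_0\to\infty$. The factor stays above $2$ for a small constant $\alpha>0$, and $\omega$ may be cut off afterwards. So $\rho\le2\bar\rho$ can fail under the hypotheses of \cite[Theorem 1.1]{CZ}.
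\end{remark}

\section{The case without slip}

\subsection{Reduction of the problem}
Let $\omega=0$ and $\V=D_0^1$. We look for a solution of the form
\begin{equation}\label{scale}
\big(\epsilon\rho(x,a\epsilon^\gamma t),\ a\epsilon^\gamma u(x,a\epsilon^\gamma t)\big).
\end{equation}
With $P=\rho^\gamma$ and $\delta=a\epsilon^{\gamma+1}$, the system becomes
\begin{equation}\label{delta}
\rho_t+\dv(\rho u)=0,\qquad u=\mathcal TP+w,\qquad Lw=\delta\rho\dot u,\qquad w\in D_0^1.
\end{equation}
For given $w$ we shall solve the first two equations backward from $t=1$. We then determine $w$ forward from $t=0$.

Choose coordinates so that $0\in\partial\Omega$, with inner normal $e_3$. Write $\bar y=(y_1,y_2)$. For a parameter $0<\kappa\le1/10$ set
\[
\mathcal O=\{y:\tfrac12\le y_3\le3,\ |\bar y|\le\kappa^{-1}+1\}\subset\{|y|\le2/\kappa\}.
\]
For $l\le h_*(\kappa,\Omega)$ the $l/4$-neighbourhood of $l\mathcal O$ lies in $\Omega$. We put
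\[
[R]_l=l^{-1}\|R\|_{L^\infty(l\mathcal O)}+\|\nabla R\|_{L^\infty(l\mathcal O)}+l^{1/4}\|\nabla^2R\|_{L^4(l\mathcal O)}.
\]
Finally, let $\beta=(\mu+\lambda)/(3\mu+\lambda)\in(0,1)$ and
\[
\mathsf D=2\operatorname{diag}(1+\beta,1+\beta,1-\beta),\qquad\mathbf K(y)=\frac1{4\pi\nu}\mathsf D\nabla\partial_3|y|^{-1}.
\]

\begin{lemma}\label{layer}
Let $P\in W^{1,4}$ be supported in $h\mathcal O$, with $h\le h_*$. Put $v=\mathcal TP$ and $s=h^{1/4}\|\nabla P\|_4$. Then, with $C$ depending on $\kappa$,
\begin{align*}
|\partial_3v(0)|+[v]_h&\le Cs,\\
[v-x_3\partial_3v(0)]_l&\le Cs\,l/h&&(l\le\kappa h/50),\\
[v]_l&\le Cs\,h/l&&(50h/\kappa\le l\le h_*).
\end{align*}
Moreover, $|\partial_3v(0)+\int\mathbf KP|\le\eta(h)\|P\|_\infty$, where $\eta$ is independent of $P$ and $\eta(h)\downarrow0$ as $h\downarrow0$.
\end{lemma}
\begin{proof}
We have $\|P\|_\infty\le Cs$ and $\|v\|_6+\|\nabla v\|_2\le Ch^{3/2}\|P\|_\infty$. The interior $W^{2,4}$ estimate at scale $h$ bounds $[v]_h$. If $l\ge50h/\kappa$, then $Lv=0$ on the $l/4$-neighbourhood of $l\mathcal O$, and so $[v]_l\le Cs(h/l)^{3/2}$.

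In $\Omega\cap\{|x|<h/2\}$ we have $Lv=0$, with $v=0$ on $\partial\Omega$. Boundary regularity gives $|\nabla v|+h|\nabla^2v|\le C\|P\|_\infty$ for $|x|<h/4$. Since $v(0)=0$ and the tangential derivatives of $v$ vanish at $0$, Taylor's formula gives the second estimate.

For the last claim, suppose it fails along a sequence $h\to0$ with $\|P\|_\infty=1$. Along a subsequence, $P(h\,\cdot)$ converges weakly-$*$. The fields $h^{-1}v(h\,\cdot)$, extended by zero, converge weakly in $D^1(\R^3)$ to the corresponding solution in $\{x_3>0\}$. By the $C^2$ bound above, their gradients at $0$ converge too. It therefore suffices to prove $\partial_3v(0)=-\int\mathbf KP$ in the half-space.

There we use the classical method of images. Let $\psi=-(4\pi\nu|x|)^{-1}*P$, $\psi^*(x)=\psi(\bar x,-x_3)$ and $H=2\partial_3\psi^*$. The functions $\psi^*$ and $H$ are harmonic for $x_3>0$, and $2\mu\beta=(\mu+\lambda)(1-\beta)$. Hence
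\[
v=\nabla\psi-\nabla\psi^*+He_3-\beta x_3\nabla H
\]
solves $Lv=\nabla P$ and vanishes on $x_3=0$. Differentiating gives $\partial_3v(0)=\mathsf D\nabla\partial_3\psi(0)=-\int\mathbf KP$.
\end{proof}

We next choose the shape of a layer. Let $\phi_0$ and $\chi_0$ be the standard exponential bump functions on the unit disc and on $(1,2)$. All their positive powers are smooth. For $\m\in\R^3$ with $m_3>0$, define the linear map $F_\m y=(\bar y,0)+y_3\m$.

\begin{lemma}\label{shape}
There are $c_0,C_0>0$, independent of $\kappa$, such that $\Pi(y)=c_0\kappa^{-1}\phi_0(\kappa\bar y)\chi_0(y_3)$ satisfies
\[
\Big|\int\mathbf K(F_\m y)\Pi(y)\,dy-e_3\Big|\le C_0\min\{1,\kappa|\m|\}.
\]
\end{lemma}
\begin{proof}
The Fourier transform of $(4\pi|y|)^{-1}$ in $\bar y$ is $e^{-|\xi||y_3|}/(2|\xi|)$. After rescaling $\xi$ by $\kappa$, the integral equals
\[
\frac{c_0}{8\pi^2\nu}\mathsf D\int_1^2\!\!\int_{\R^2}(i\xi,|\xi|)\,e^{-\kappa r(m_3|\xi|+i\bar\m\cdot\xi)}\,\hat\phi_0(\xi)\chi_0(r)\,d\xi\,dr.
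\]
The exponential differs from $1$ by at most $\min\{2,2\kappa|\m||\xi|\}$. Replace it by $1$. The first two components then vanish because $\phi_0$ is even. The third is a positive multiple of $(-\Delta)^{1/2}\phi_0(0)$, which is positive because $\phi_0$ attains its maximum at $0$. Choose $c_0$ to make this component equal to $1$.
\end{proof}

\subsection{A priori estimates backward in time}
For small $\sigma,r_0\in(0,1)$ and $n\ge0$, put
\[
r_n=r_0(\kappa/100)^n,\qquad p_n=\sigma(1+\sigma)^n,\qquad b_n=\sum_{j<n}p_j=(1+\sigma)^n-1.
\]
Given $N$ and $w$, consider the problem
\begin{equation}\label{back}
\rho_t+\dv(\rho u)=0,\quad u=\mathcal T(\rho^\gamma)+w,\quad\rho(x,1)=\sum_{n=0}^N\big(p_n\Pi(x/r_n)\big)^{1/\gamma}.
\end{equation}

\begin{proposition}\label{cascade}
One can choose $\kappa,\sigma,r_0$ and $q\in(3,4)$ so that the following holds. For every $N$ and every $w\in L^2(0,1;D_0^1\cap\X_4)$ with $\|w\|_{L^2\X_4}\le\sigma$, problem \eqref{back} has a unique solution $\rho\in C([0,1];\Y_4)$. It is supported in a fixed ball and satisfies
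\begin{gather}
\|\rho(t)\|_{12}+\|P(t)\|_{12}\le C,\qquad\sup_{t\le T}\|\rho(t)\|_{\Y_q}\le C(T)\quad(T<1),\label{unif}\\
C^{-1}\le(1-t)\|P(t)\|_\infty\le C\qquad\text{if }1-t\ge(1+\sigma)^{-N}.\label{rate}
\end{gather}
The constants are independent of $N$ and $w$. For fixed $N$, convergence of such $w$ in $L^2H^1_{\rm loc}(\overline\Omega)$ implies convergence of $\rho$ in $C([0,1];L^2)$.
\end{proposition}

\begin{proof}
By Lemma \ref{ell}(2), the Picard iterates for \eqref{back} are bounded in $\Y_4$ for a short time. By \eqref{diff} with $p=2$, they contract in $L^2$. So there is a unique solution as long as $\|\rho\|_{\Y_4}$ stays bounded. Once the bounds are known, \eqref{diff} also gives the continuous dependence on $w$.

We use the backward time $\tau=1-t$, and a prime denotes $d/d\tau$. Write $\rho=\sum\rho_n$, where $\rho_n$ is transported from the $n$th term of the final datum. The supports remain disjoint, so $P=\sum P_n$ with $P_n=\rho_n^\gamma$. Put $v_n=\mathcal TP_n$, and define $\Sigma_n$, $\m_n$ and $\ell_n$ by
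\[
\Sigma_n=-\sum_{j<n}\partial_3v_j(0)-\tfrac12\partial_3v_n(0),\qquad\m_n'=\ell_n\Sigma_n,\quad\m_n(0)=e_3,\quad\ell_n=\m_n\cdot e_3.
\]
Then $F_n=F_{\m_n}$ is the flow of the linear field $x_3\Sigma_n$, and $\det F_n=\ell_n$. With $k=\gamma-1$, set
\[
h_n=r_n\ell_n,\qquad s_n=p_n\ell_n^{-k},\qquad S_n=\sum_{j<n}s_j,\qquad\bar S_n=S_n+\tfrac12s_n.
\]
Let $2r_0\le h_*$. We assume the following on $[0,\tau_*]\subset[0,1]$, for all $n$:
\begin{gather}
|\Sigma_n-\bar S_ne_3|\le\tfrac17\bar S_n,\tag{H1}\\
\ell_0\le2,\qquad\ell_{n+1}\le2\ell_n,\qquad\supp\rho_n\subset h_n\mathcal O,\tag{H2}\\
h_n^{1/4}\|\nabla P_n\|_4\le Ks_n.\tag{H3}
\end{gather}
We shall improve all three. The parameters are chosen in the order $\kappa,K,\sigma,r_0$. Generic constants $C$ may depend on $\kappa$. In Steps 1--4 they do not depend on $K,\sigma,r_0$, provided $K\ge1$ and $K\sigma$ is small.

\emph{Step 1: the stretching.} By (H1), $\frac67\bar S_n\le\ell_n'/\ell_n\le\frac87\bar S_n$ and $|\bar\m_n'|\le\ell_n'/6$. Since $\sum_{j<n}s_j\bar S_j=S_n^2/2$, we have
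\[
S_n'=-k\sum_{j<n}s_j\frac{\ell_j'}{\ell_j}\ge-c_1S_n^2,\qquad c_1=\frac{4k}7.
\]
As $S_n(0)=b_n$, integrating this inequality and then $\ell_n'/\ell_n\ge\frac67S_n$ gives
\begin{equation}\label{ric}
S_n\ge\frac{b_n}{1+c_1b_n\tau},\qquad\ell_n^k\ge(1+c_1b_n\tau)^{3/2}.
\end{equation}
Since $p_n=\sigma(1+b_n)$, it follows that
\begin{equation}\label{sn}
\int_0^{\tau_*}s_n\,d\tau\le\sigma(1+b_n)\min\Big\{1,\frac2{c_1b_n}\Big\}\le C\sigma.
\end{equation}
Lemma \ref{layer} gives $|\Sigma_0|\le CKs_0$ and $|\Sigma_{n+1}-\Sigma_n|\le CK(s_n+s_{n+1})$. Hence $\ell_0$ and $\ell_{n+1}/\ell_n$ are at most $e^{CK\sigma}$. This improves the first two parts of (H2).

\emph{Step 2: the particle paths.} Write the backward velocity as $-u=x_3\Sigma_n+R_n$. By (H2), $h_{n+1}\le\kappa h_n/50$. Applying Lemma \ref{layer} to each $v_j$, and then \eqref{sn}, we get
\begin{equation}\label{rem}
[R_n]_{h_n}\le\epsilon_n:=CK\sum_j2^{-|j-n|}s_j+C\|w\|_{\X_4},\qquad\int_0^{\tau_*}\epsilon_n\le CK\sigma.
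\end{equation}
For $\tau_1\le\tau$ we have
\[
F_n(\tau)F_n(\tau_1)^{-1}x=x+\frac{x_3}{\ell_n(\tau_1)}\big(\m_n(\tau)-\m_n(\tau_1)\big).
\]
Since $|\m_n'|\le2\ell_n'$, this map has norm at most $2\ell_n(\tau)/\ell_n(\tau_1)$, and its inverse has norm at most $3$.

Let $\Psi(\tau,y)$ be the flow of $-u$ and $J=\det\nabla\Psi$. Let $y\in r_n\supp\Pi$. Duhamel's formula and \eqref{rem} give
\begin{equation}\label{flow}
|\Psi-F_ny|\le2h_n(\tau)\int_0^\tau\epsilon_n\le CK\sigma h_n,\qquad|\log(J/\ell_n)|\le CK\sigma.
\end{equation}
The point $F_ny/h_n$ has height in $[1,2]$ and horizontal part of length at most $\kappa^{-1}+\frac13$. So $\Psi/h_n$ stays at distance at least $\frac14$ from $\partial\mathcal O$. This improves the rest of (H2). Moreover,
\begin{equation}\label{dens}
\rho_n\circ\Psi=J^{-1}\big(p_n\Pi(y/r_n)\big)^{1/\gamma},\qquad|\supp\rho_n|\le Cr_n^3\ell_n.
\end{equation}

\emph{Step 3: the gradient.} The vector $G=\ell_n(\nabla\rho_n)\circ\Psi$ solves
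\[
G'=-(\Sigma_n\cdot G)e_3-(\nabla R_n^T+\dv R_n)G-\ell_n\rho_n\nabla\dv R_n,
\]
with coefficients evaluated along $\Psi$. The propagator of the first term is $(F_n(\tau)F_n(\tau_1)^{-1})^{-T}$, whose norm is at most $3$. By \eqref{rem}--\eqref{dens}, the last term is at most $Cp_n^{1/\gamma}r_n^{-1/4}\epsilon_n$ in $L^4(dy)$. Also $\|G(0)\|_4\le Cp_n^{1/\gamma}r_n^{-1/4}$. Gronwall's inequality gives $\|G\|_{L^4(dy)}\le Cp_n^{1/\gamma}r_n^{-1/4}$, that is,
\begin{equation}\label{gradn}
\|\nabla\rho_n\|_4\le Cp_n^{1/\gamma}r_n^{-1/4}\ell_n^{-3/4}.
\end{equation}
Together with \eqref{dens}, this yields $h_n^{1/4}\|\nabla P_n\|_4\le C_3s_n\ell_n^{-1/2}\le C_3s_n$. We take $K=2C_3+1$, which improves (H3).

\emph{Step 4: the strain at the origin.} By \eqref{dens},
\[
\int\mathbf KP_j=p_j\int\mathbf K(\Psi)J^{-k}\Pi(y/r_j)\,dy.
\]
The kernel $\mathbf K$ is homogeneous of degree $-3$. By \eqref{flow}, replacing $(\Psi,J)$ with $(F_jy,\ell_j)$ changes this integral by at most $CK\sigma s_j$. Also $\|P_j\|_\infty\le Cs_j$. Lemmas \ref{layer} and \ref{shape} therefore give
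\begin{equation}\label{each}
|\partial_3v_j(0)+s_je_3|\le s_j\big(2C_0\min\{1,\kappa\ell_j\}+CK\sigma+C\eta(2r_0)\big).
\end{equation}
Let $\theta=\min\{1,k/6\}$, so that $\min\{1,\kappa\ell_j\}\le\kappa^\theta\ell_j^{k/6}$. Note that $p_j=b_{j+1}-b_j$ and $1+c_1b_{j+1}\tau\le(2+c_1)(1+c_1b_j\tau)$. Using both parts of \eqref{ric}, we find
\begin{align*}
\sum_{j\le n}s_j\ell_j^{k/6}&\le\sum_{j\le n}\frac{p_j}{(1+c_1b_j\tau)^{5/4}}\le C_\gamma\int_0^{b_{n+1}}\frac{db}{(1+c_1b\tau)^{5/4}}\\
&\le\frac{5C_\gamma b_{n+1}}{1+c_1b_{n+1}\tau}\le5C_\gamma S_{n+1},
\end{align*}
where $C_\gamma$ depends only on $\gamma$. Sum \eqref{each} over $j\le n$ and use $S_{n+1}\le2\bar S_n$:
\[
|\Sigma_n-\bar S_ne_3|\le\big(20C_0C_\gamma\kappa^\theta+CK\sigma+C\eta(2r_0)\big)\bar S_n.
\]
Because $C_0$ and $C_\gamma$ do not depend on $\kappa$, we can choose the parameters in the stated order so that the bracket is below $1/14$. This improves (H1).

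At $\tau=0$ we have $\ell_n=1$, $S_n=b_n$ and $\Psi=y$, and the same computations give the improved bounds without any assumption. By continuity, (H1)--(H3) hold as long as the solution exists. For fixed $N$, estimates \eqref{dens} and \eqref{gradn} bound $\|\rho\|_{\Y_4}$. So the solution exists up to $\tau=1$.

\emph{Step 5: bounds independent of $N$.} By (H2) the supports lie in a fixed ball. By \eqref{dens}, $\|\rho_n\|_{12}+\|P_n\|_{12}\le C2^nr_n^{1/4}$, which is summable. Let $3<q<4$ and $\tau\ge1-T$. H\"older's inequality, \eqref{gradn} and \eqref{ric} give
\[
\|\nabla\rho_n\|_q\le Cp_n^{1/\gamma}r_n^{3/q-1}\ell_n^{-2/3}\le C(T)\Big[(1+\sigma)^{\frac1\gamma-\frac1{\gamma-1}}(100/\kappa)^{1-\frac3q}\Big]^n.
\]
Fix $q>3$ so close to $3$ that the bracket is less than $1$. This proves \eqref{unif}.

Finally, $\|P_n\|_\infty$ is comparable to $p_n\ell_n^{-\gamma}$, which is at most $p_n/(1+c_1b_n\tau)\le C/\tau$. For the lower bound choose $n\le N$ with $(1+\sigma)^n\le1/\tau<(1+\sigma)^{n+1}$. Then $p_n\ge\sigma/(2\tau)$ and $\log\ell_n\le\frac87b_{n+1}\tau\le3$. This proves \eqref{rate}.
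\end{proof}

\subsection{Estimates on the inertial term}

\begin{proposition}\label{inertia}
There is $\delta_0>0$ with the following property. For every $0<\delta\le\delta_0$ and every $N$, some $w$ with $\|w\|_{L^2\X_4}\le\sigma$ and $w(0)=0$ makes the solution of \eqref{back} a solution of \eqref{delta}. Moreover, uniformly in $N$,
\begin{equation}\label{acc}
\|\nabla\dot u\|_{L^2L^2}^2+\delta\|\sqrt\rho\,\dot u\|_{L^\infty L^2}^2\le C.
\end{equation}
\end{proposition}
\begin{proof}
Let $\delta\le\sigma^2$, and set
\[
\mathcal K=\{w\in H^1(0,1;D_0^1):w(0)=0,\ \|w\|_{L^2\X_4}\le\delta^{1/2},\ \|\nabla w_t\|_{L^2L^2}\le\delta^{-1/2}\}.
\]
This set is convex. In the weak topology of $H^1(0,1;D^1_0)$ it is compact and metrizable. For $w\in\mathcal K$, let $(\rho,u)$ solve \eqref{back}, and form $\bT$ and $Q$ from $u$ and $P$ as in Lemma \ref{time}. We have
\[
\|\nabla w\|_{L^4L^4}^2\le\|\nabla w\|_{L^\infty L^2}\|\nabla w\|_{L^2L^\infty}\le C.
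\]
With \eqref{unif} and Lemma \ref{ell}(2), this gives $\|Q\|_{L^2L^2}\le C$ and $\|u\|_{L^\infty L^6}\le C\delta^{-1/2}$. Here and below, $C$ is independent of $N$ and $\delta$.

We seek $z\in L^2D_0^1$ such that, for all $\phi\in C_c^\infty(\Omega\times[0,1))$,
\begin{equation}\label{zeq}
\int_0^1\Big(\mathfrak a(z,\phi)-\delta\int\rho z\cdot\dot\phi\Big)dt=-\int_0^1\!\!\int Q:\nabla\phi.
\end{equation}
For $z=\phi$ the left side equals $\int_0^1\mathfrak a(\phi,\phi)\,dt+\frac\delta2\int\rho|\phi|^2\big|_{t=0}$. J.-L. Lions' version of the Lax--Milgram theorem therefore gives a solution with $\|\nabla z\|_{L^2L^2}\le C_4$.

Let $\mathcal M(w)$ be the set of all $\tilde w\in L^2D_0^1$ with $L\tilde w=\delta\rho z$, where $z$ solves \eqref{zeq} and obeys this bound. It is nonempty and convex. By Lemma \ref{ell} and \eqref{unif},
\[
\|\tilde w\|_{L^2\X_4}\le C\delta\|\rho z\|_{L^2(L^{6/5}\cap L^4)}\le C\delta.
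\]
Equation \eqref{zeq} says that $\tilde w(0)=0$ and $L\tilde w_t=\dv(\bS(\nabla z)+Q-\delta\rho z\otimes u)$. Hence
\[
\|\nabla\tilde w_t\|_{L^2L^2}\le C+C\delta\|\rho\|_{L^\infty L^6}\|z\|_{L^2L^6}\|u\|_{L^\infty L^6}\le C.
\]
So $\mathcal M(w)\subset\mathcal K$ for small $\delta$.

The graph of $\mathcal M$ is closed. Indeed, let $w_i\rightharpoonup w$ in $\mathcal K$. By the Aubin--Lions lemma, $w_i\to w$ in $L^2H^1_{\rm loc}(\overline\Omega)$. Then $\rho_i\to\rho$ in $C([0,1];L^2)$, with a uniform $L^\infty$ bound since $N$ is fixed. Consequently $u_i\to u$ in $L^2H^1_{\rm loc}$ and $Q_i\to Q$ in $L^1_{\rm loc}$. A subsequence of the $z_i$ converges weakly, and we may pass to the limit in \eqref{zeq} and in $L\tilde w_i=\delta\rho_iz_i$. The Kakutani--Fan--Glicksberg theorem now gives $w\in\mathcal M(w)$.

At this fixed point $\dv\bT=\delta\rho z$, so $\int\bT:\nabla\dot\phi=-\delta\int\rho z\cdot\dot\phi$. Also $u\in L^2\X_4$, and $u_t\in L^2D_0^1$ because $P_t\in L^\infty L^2$. Integrate \eqref{stress} in time and compare with \eqref{zeq}. We obtain
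\[
\int_0^1\mathfrak a(z-\dot u,\phi)\,dt=0\qquad\text{for all }\phi\in C_c^\infty(\Omega\times(0,1)).
\]
Since $\dot u\in L^1D_0^1$, it follows that $z=\dot u$, and \eqref{delta} holds.

By Lemma \ref{time}(2), the derivative of $\frac\delta2\int\rho|z|^2$ is $-\mathfrak a(z,z)-\int Q:\nabla z$. This derivative and the function itself are both bounded in $L^1(0,1)$. This gives \eqref{acc}.
\end{proof}

\subsection{Proof of Theorem \ref{blow}}
Fix $\delta\le\delta_0$, and let $(\rho^N,u^N)$ be the solutions given by Proposition \ref{inertia}. By \eqref{unif}, \eqref{acc} and Lemma \ref{ell}, they are bounded in all the norms of a strong solution on each $[0,T]$ with $T<1$. The equations then bound $\rho^N_t$ in $L^\infty L^2$ and $u^N_t$ in $L^2D^1$. Along a subsequence, $\rho^N$ converges uniformly and $u^N$ converges in $C([0,T];H^1_{\rm loc}(\overline\Omega))$, for every $T<1$.

The limit $(\rho,u)$ is a strong solution of \eqref{delta} on $[0,1)$; the continuity of $\rho$ with values in $\Y_q$ follows from the transport equation. It satisfies \eqref{rate} for all $t<1$. Moreover $u(0)=\mathcal TP(0)$, so $g=0$, and
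\[
\|\rho(0)\|_{\Y_q}+\|u(0)\|_{\X_q}\le C
\]
with $C$ independent of $\delta$. For small $\epsilon$ the solution \eqref{scale} therefore satisfies \eqref{small}. It blows up at $T^*=(a\epsilon^\gamma)^{-1}$ at the stated rate, and it is unique by Lemma \ref{stab}. This proves (1).

For (2), let $(\rho,U)$ now denote this solution of \eqref{eq}. Choose $T<T^*$ with $\|\rho(T)\|_\infty>\Lambda$. Approximate $\rho_0$ in $W^{1,q}$ on a large ball by smooth positive functions. Multiply them by a fixed cutoff that equals $1$ on $\supp\rho_0$ and whose positive powers are all smooth. This gives $\rho_0^j\to\rho_0$ in $\Y_q$ with $\rho_0^j,P(\rho_0^j)\in C_c^\infty(\overline\Omega)$. Put $U_0^j=\mathcal TP(\rho_0^j)$. Then $U_0^j\to U_0$ in $\X_q$, so \eqref{small} holds for large $j$.

Suppose that infinitely many of these data had strong solutions on $[0,T^*]$ with $\rho^j\le\Lambda$. Lemma \ref{stab} would give $\rho^j(T)\to\rho(T)$ in $L^2$, and hence $\rho(T)\le\Lambda$. This contradicts the choice of $T$.\qed

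\end{document}
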